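\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A comparison principle for an integral system]{On a comparison principle for the Hardy-Littlewood-Sobolev integral system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hang's theorem that the nonnegative critical functions of the Hardy-Littlewood-Sobolev inequality are smooth, radial and strictly decreasing, for all admissible exponents. Boundedness and symmetry both follow from one comparison principle, applied first to a truncation of the solution and then to its reflections.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $0<\alpha<n$, $K(x)=|x|^{\alpha-n}$ and $If=K\ast f$. Suppose $p,q>0$ satisfy $\frac1{p+1}+\frac1{q+1}+\frac\alpha n=1$, or equivalently
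\begin{equation}\label{exp}
\frac p{p+1}-\frac1{q+1}=\frac\alpha n.
\end{equation}
The Hardy-Littlewood-Sobolev inequality (\cite[Chapter V, Theorem 1]{S}) provides a constant $S=S(n,\alpha,p)$ with
\begin{equation}\label{hls}
|If|_{L^{q+1}(\R^n)}\le S\,|f|_{L^{(p+1)/p}(\R^n)}.
\end{equation}
Lieb \cite{Li} proved that the best constant is attained. A suitable multiple $f=u^p$ of a nonnegative maximizer gives a solution of
\begin{equation}\label{sys}
u=I(v^q),\qquad v=I(u^p).
\end{equation}

For $p=q$ the regular solutions were classified by Chen, Li and Ou \cite{CLO2}, through an integral version of the moving plane method of \cite{GNN}, and by Y.~Y.~Li \cite{L}. Symmetry and regularity for $p,q\ge1$ were obtained in \cite{CLO1,CL}. Hang \cite{H} removed this restriction and proved the following.

\begin{theorem}[Hang]\label{thmmain}
Let $0<\alpha<n$ and $\frac\alpha{n-\alpha}<p,q<\infty$, with $\frac1{p+1}+\frac1{q+1}+\frac\alpha n=1$. Let $u,v$ be a nonnegative solution of \eqref{sys} such that $u\in L^{p+1}(\R^n)$ and $u\not\equiv0$. Then $u,v\in C^\infty(\R^n)$, and for some $x_0\in\R^n$ both are strictly decreasing functions of $|x-x_0|$.
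\end{theorem}

This theorem is the starting point of Lu's recent uniqueness result \cite{Lu}. For $\alpha=2$ and solutions already known to be classical, Guo, Hu, Peng and Yuan \cite{GHPY} have proved symmetry with no integrability assumption, by a different and longer argument. For the theorem as stated, the simplest earlier proof we know is the one in \cite{H}.

The difficulty is that if $q<1$, say, then linearizing $v^q$ produces a negative power of $v$. Hang gets around this by working with $v^{1/r}$ for an auxiliary exponent $r$. His regularity proof rests on a local estimate for a nested nonlinear integral inequality, obtained by an iteration over balls and a contraction argument in two Lebesgue spaces. His symmetry proof needs decay at infinity and a second nonlinear estimate, based on a vector valued Minkowski inequality.

We replace all of these by Proposition \ref{propcomp}: a supersolution $(U,V)$ lying below $(u,v)$ cannot differ from it on a set of small mass only. The idea is to estimate the \emph{relative} differences $1-U/u$ and $1-V/v$. By the system itself, each is bounded by a multiple of an average of the other, and it makes no difference whether $p$ and $q$ are above or below $1$. Taking the minimum of the solution with large constants then gives boundedness in one step, with no lifting of integrability. Taking the minimum with its mirror image gives the comparison needed to move planes. Beyond basic integration theory, we quote only \eqref{hls} and the description of H\"older spaces by second differences.

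Several ingredients are borrowed. Absorbing a term by \eqref{hls} on a small set is the device of \cite{CLO2}, an integral counterpart of the maximum principle for small domains in \cite{BN}. The averaging step is the classical Schur test, with the solution as weight; a similar use of H\"older's inequality occurs, for another purpose, in \cite[Section 2]{GHPY}. The use of the smallness of a critical norm on $\{u>M\}$ goes back to \cite{BK}, and that of bisecting hyperplanes to find the center is familiar from the study of minimizers \cite{Lo,M}. What we believe to be new is Proposition \ref{propcomp} and the derivation of both parts of the theorem from it.

Section \ref{sec2} contains the comparison principle and the proof of smoothness. Symmetry is proved in Section \ref{sec3}.

\section{Comparison and regularity}\label{sec2}

From now on $u,v$ are as in Theorem \ref{thmmain}. We understand \eqref{sys} to hold at every point, the value $+\infty$ being allowed; a solution in the almost everywhere sense becomes such after a change on a null set. Since $K>0$, both functions are positive everywhere. By \eqref{hls} we have $v\in L^{q+1}(\R^n)$, so the roles of $(u,p)$ and $(v,q)$ may be exchanged. We measure sets by the finite measure
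\[
d\mu=u^{p+1}\,dx,\qquad\text{and put}\qquad \delta=\big[(p+1)(q+1)S\big]^{-n/\alpha}.
\]

\begin{proposition}\label{propcomp}
Let $U,V$ be nonnegative measurable functions with
\begin{equation}\label{super}
I(V^q)\le U\le u,\qquad I(U^p)\le V\le v\qquad\text{on }\R^n.
\end{equation}
If $\mu(\{U<u\})<\delta$, then $U=u$ and $V=v$.
\end{proposition}

\begin{proof}
The functions $\varphi=1-U/u$ and $\psi=1-V/v$ are defined almost everywhere and take values in $[0,1]$. We have $v-V\le I(u^p-U^p)$ and $u-U\le I(v^q-V^q)$ almost everywhere. Since $1-t^s\le1-t^{s+1}\le(s+1)(1-t)$ for $0\le t\le1$ and $s>0$, this gives
\begin{equation}\label{lin}
v\psi\le(p+1)\,I(u^p\varphi),\qquad u\varphi\le(q+1)\,I(v^q\psi).
\end{equation}
The measure $K(x-y)v(y)^q\,dy$ has total mass $u(x)$, so H\"older's inequality yields $I(v^q\psi)^{q+1}\le u^q\,I(v^q\psi^{q+1})$. Hence
\[
u\varphi^{q+1}\le(q+1)^{q+1}I(v^q\psi^{q+1}).
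\]
Multiply by $u^p$ and integrate. By Tonelli's theorem and $I(u^p)=v$,
\[
\int\varphi^{q+1}d\mu\le(q+1)^{q+1}\int I(u^p)\,v^q\psi^{q+1}dx=(q+1)^{q+1}\int(v\psi)^{q+1}dx.
\]
Now apply in turn the first inequality of \eqref{lin}, then \eqref{hls}, then H\"older's inequality with \eqref{exp}:
\begin{align*}
|\varphi|_{L^{q+1}(\mu)}&\le(p+1)(q+1)\,|I(u^p\varphi)|_{L^{q+1}(\R^n)}\\
&\le\delta^{-\alpha/n}|\varphi|_{L^{(p+1)/p}(\mu)}
\le\left(\frac{\mu(\{U<u\})}\delta\right)^{\alpha/n}|\varphi|_{L^{q+1}(\mu)}.
\end{align*}
The norm is finite because $\varphi\le\chi_{\{U<u\}}$, so it is zero, and $U=u$ almost everywhere. Then \eqref{super} gives $V\ge I(U^p)=v$ and $U\ge I(V^q)=u$ at every point.
\end{proof}

The first application is to truncations.

\begin{proposition}\label{propreg}
The functions $u$ and $v$ are bounded and smooth.
\end{proposition}

\begin{proof}
Let $\kappa=\frac{p+1}{q+1}$, which equals $p-\frac\alpha n(p+1)$ by \eqref{exp}. For $M>0$ put
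\[
U=\min\{u,M\},\qquad V=\min\{v,M^\kappa\}.
\]
For a measurable set $E$ we have $I\chi_E\le c|E|^{\alpha/n}$, as one sees by splitting the integral at $|x-y|=|E|^{1/n}$. Also $U^p=\int_0^Mps^{p-1}\chi_{\{u>s\}}\,ds$ and $|\{u>s\}|\le s^{-p-1}\mu(\{u>s\})$. Therefore
\begin{equation}\label{trunc}
\sup I(U^p)\le c\int_0^Ms^{\kappa-1}\mu(\{u>s\})^{\alpha/n}\,ds=o(M^\kappa)\quad\text{as }M\to\infty,
\end{equation}
because $\mu(\{u>s\})$ is bounded and tends to $0$. Exchanging $(u,p)$ with $(v,q)$ replaces $\kappa$ by $1/\kappa$ and gives $\sup I(V^q)=o(M)$. Clearly $I(U^p)\le v$ and $I(V^q)\le u$ as well. So for large $M$ we have both \eqref{super} and $\mu(\{U<u\})=\mu(\{u>M\})<\delta$. Proposition \ref{propcomp} shows that $u\le M$ and $v\le M^\kappa$.

What remains is the standard bootstrap, which we include for completeness. Let $k=\eta K$, where $\eta\in C_c^\infty(\R^n)$ equals $1$ near $0$. The function $K-k$ and all its derivatives are $O((1+|x|)^{\alpha-n})$, and $\int K\,(u^p+v^q)\,dy=v(0)+u(0)<\infty$. Differentiation under the integral sign thus gives
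\begin{equation}\label{split}
u-k\ast v^q\in C^\infty(\R^n),\qquad v-k\ast u^p\in C^\infty(\R^n).
\end{equation}
Fix an irrational $\theta\in(0,\min\{\alpha,1\})$ and write $\Delta_hf=f(\cdot+h)-f$. From $|k|+|x||\nabla k|\le c|x|^{\theta-n}$ we get $|\Delta_hk|_{L^1}\le c|h|^\theta$, by splitting at $|x|=2|h|$. In particular $u,v\in C^\theta_{loc}$. Here $C^s$ denotes the H\"older class of noninteger order $s$.

Recall that a bounded continuous $f$ with $\sup|\Delta_h^2f|\le c|h|^s$ for all $h$, where $0<s<2$ and $s\ne1$, belongs to $C^s$ (\cite[Chapter V, \S4.3]{S}). If $g\in C^\gamma$ has compact support and $0<\gamma<1$, then
\[
|\Delta_h^2(k\ast g)|=|\Delta_hk\ast\Delta_hg|\le c|h|^{\gamma+\theta},
\]
so $k\ast g\in C^{\gamma+\theta}$ provided $\gamma+\theta\ne1$. Using cutoffs and applying this to derivatives, we see that convolution with $k$ maps $C^{j\theta}_{loc}$ into $C^{(j+1)\theta}_{loc}$ for each integer $j\ge1$. If $u,v\in C^{j\theta}_{loc}$, then $u^p,v^q\in C^{j\theta}_{loc}$ because $u,v>0$, and \eqref{split} gives $u,v\in C^{(j+1)\theta}_{loc}$. By induction $u$ and $v$ are smooth.
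\end{proof}

\begin{remark}
Hang also proves smoothness when $u$ is only in $L^{p+1}_{loc}(\R^n)$. This is not needed for Theorem \ref{thmmain}, but it follows in the same way from a variable truncation level. In this case $u$ and $v$ are finite almost everywhere, so $\int(u^p+v^q)(1+|y|)^{\alpha-n}dy<\infty$, and \eqref{hls} gives $v\in L^{q+1}_{loc}$. The proof of Proposition \ref{propcomp} is unchanged. Let $B$ be a ball of radius $1$, $d(x)=\operatorname{dist}(x,\R^n\setminus B)$, $m=n\max\{1,1/\kappa\}$, and $W=Md^{-m}$, with $W=\infty$ outside $B$. Take $U=\min\{u,W\}$ and $V=\min\{v,W^\kappa\}$.

For $x\in B$ we have $U\le\min\{u\chi_B,2^mW(x)\}$ on the ball of radius $d(x)/2$ about $x$. By \eqref{trunc} for $u\chi_B$, this ball contributes $o(W(x)^\kappa)$ to $I(U^p)(x)$ as $M\to\infty$, uniformly in $x$. Its complement contributes at most $c\,d(x)^{\alpha-n}\le cM^{-\kappa}W(x)^\kappa$. Likewise $I(V^q)=o(W)$ uniformly in $B$. As $\{U<u\}\subset B\cap\{u>M\}$, Proposition \ref{propcomp} gives $u\le W$ and $v\le W^\kappa$ for large $M$. So $u,v$ are locally bounded, which is all that the bootstrap uses.
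\end{remark}

\section{Every solution is radial}\label{sec3}

We now apply Proposition \ref{propcomp} to reflections, within the moving plane scheme of \cite{CLO1,CLO2,H}. For an open half space $H$, let $x_H$ be the mirror image of $x$ in $\partial H$, and put $u_H(x)=u(x_H)$, $v_H(x)=v(x_H)$. Reflecting the part of each integral in \eqref{sys} that lies outside $H$, we get the usual identities
\begin{equation}\label{refl}
\begin{aligned}
v(x)-v_H(x)&=\int_HG(x,y)\big(u(y)^p-u_H(y)^p\big)\,dy,\\
u(x)-u_H(x)&=\int_HG(x,y)\big(v(y)^q-v_H(y)^q\big)\,dy,
\end{aligned}
\end{equation}
where $G(x,y)=K(x-y)-K(x_H-y)$. For distinct $x,y\in H$ we have $0<G(x,y)<K(x-y)$. We call $H$ \emph{light} if $\mu(H)<\frac12\mu(\R^n)$.

\begin{proof}[Proof of Theorem \ref{thmmain}]
Smoothness was proved in Proposition \ref{propreg}. We claim that every light half space $H$ satisfies
\begin{equation}\label{mono}
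u<u_H\quad\text{and}\quad v<v_H\quad\text{in }H.
\end{equation}

Suppose first that $H$ is light and that the set $E_H=\{x\in H:u(x)>u_H(x)\}$ has $\mu(E_H)<\delta$. Define
\[
(U,V)=\big(\min\{u,u_H\},\min\{v,v_H\}\big)\ \text{ in }H,\qquad(U,V)=(u,v)\ \text{ outside }H.
\]
By \eqref{refl},
\[
v-v_H\le I(u^p-U^p)=v-I(U^p)\quad\text{in }H.
\]
Thus $I(U^p)\le v_H$ in $H$. Since $I(U^p)\le v$ everywhere, we have $I(U^p)\le V$, and in the same way $I(V^q)\le U$. As $\{U<u\}=E_H$, Proposition \ref{propcomp} gives $u\le u_H$ in $H$. Equality cannot hold throughout $H$, because $H$ is light. So the first identity in \eqref{refl} gives $v<v_H$ in $H$, and then the second gives $u<u_H$. This proves \eqref{mono} when $\mu(E_H)<\delta$.

For the general case, fix a unit vector $e$. The half space $H_\lambda=\{x:x\cdot e>\lambda\}$ is light exactly for $\lambda$ in an interval $(\lambda_0,\infty)$. Let $\Lambda$ be the set of $\lambda>\lambda_0$ for which $H_\lambda$ satisfies \eqref{mono}. By the case just treated, $\lambda>\lambda_0$ lies in $\Lambda$ as soon as $\mu(E_{H_\lambda})<\delta$. Hence $\Lambda$ contains all large $\lambda$. It is closed in $(\lambda_0,\infty)$, since at a limit point $E_{H_\lambda}$ is empty by continuity. It is also open. Indeed, if $\lambda\in\Lambda$, then each $x\notin\partial H_\lambda$ lies outside $E_{H_{\lambda'}}$ for all $\lambda'$ close enough to $\lambda$, so $\mu(E_{H_{\lambda'}})\to0$ as $\lambda'\to\lambda$ by dominated convergence. Thus $\Lambda=(\lambda_0,\infty)$, and the claim is proved.

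If a hyperplane bisects $\mu$, then each of its two sides is a limit of parallel light half spaces, so by \eqref{mono} both $u$ and $v$ are symmetric in it. Translate so that the $n$ coordinate hyperplanes bisect $\mu$. Then $u(-x)=u(x)$, so every hyperplane through the origin bisects $\mu$. Consequently $u$ and $v$ are radial. Finally, let $|x|>|y|$. The half space $H=\{z:|z-x|<|z-y|\}$ has positive distance from the origin and is therefore light. Since $x\in H$ and $x_H=y$, \eqref{mono} gives $u(x)<u(y)$ and $v(x)<v(y)$.
\end{proof}

\end{document}
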